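# Springer representations of imprimitive reflection groups, by counting exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achar and Aubert classified the pseudoparabolic subgroups and Springer representations of $G(e,1,n)$ and $G(e,e,n)$. We give a short proof. Counting how often each exponent occurs in a monomial gives an invariant of truncated induction that is additive on products. The classification of the representations then reduces to Hermite's identity for the floor function. We also resolve a discrepancy between the original definitions and the original table.

## 1. The theorem

### Groups and lattices

Fix $e\ge2$ and a primitive $e$-th root of unity $\zeta$. Put $K=\mathbb Q(\zeta)$, $O=\mathbb Z[\zeta]$, $\pi=1-\zeta$ and $p=|O/\pi O|$. Thus $p$ is the prime dividing $e$ if $e$ is a prime power, and $p=1$ otherwise.

Let $\mu_d$ be the group of $d$-th roots of unity. For $q\mid d$, the group $G(d,q,m)$ consists of the $m\times m$ monomial matrices whose nonzero entries lie in $\mu_d$ and have product in $\mu_{d/q}$. Write $G=G(e,1,n)$ and $G'=G(e,e,n)$. Let $W$ be $G$ with $n\ge2$, or $G'$ with $n\ge3$.

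Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $V=K^n$. A *primitive root lattice* [N] is the $O$-span of the $W$-orbit of a root. Up to a scalar, such an orbit is $\{\eta\varepsilon_i\}$ (only for $W=G$) or $\{\eta\varepsilon_i-\eta'\varepsilon_j: i\ne j\}$, where $\eta,\eta'\in\mu_e$. So the lattices to consider are
$$L_1=O^n,\qquad L_2=\{v\in O^n:\textstyle\sum v_i\in\pi O\}.$$
Both are $G$-stable, and they coincide if $p=1$.

A reflection subgroup $H\le G$ is *full* if it contains every reflection of $G$ of which it contains a nontrivial power. For $x\in V/L$, let $R_x$ be generated by the reflections of $G$ that fix $x$. Choose a parabolic subgroup of $R_x$ that is maximal among the full ones, and let $H_x$ be its largest full spetsial subgroup. The groups $W\cap H_x$ are called *pseudoparabolic*. The *Springer representations* of $W$ are the truncated inductions (see §2) of their special representations.

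### Representations and symbols

The irreducible representations of $G$ are
$$\operatorname{Ind}_{\prod_i G(e,1,|\alpha^i|)}^{G}\ \boxtimes_{i=0}^{e-1}\,(S^{\alpha^i}\otimes\gamma^i).$$
Here $\alpha=(\alpha^0,\dots,\alpha^{e-1})$ is a multipartition of $n$, $S^{\alpha^i}$ is a Specht module, and $\gamma$ is the product of the nonzero entries of a matrix. Write $\alpha^i=(\alpha^i_0\ge\alpha^i_1\ge\cdots)$ and interleave the parts:
$$\lambda_{i+ej}=\alpha^i_j .$$
This identifies multipartitions with the finitely supported sequences $(\lambda_k)_{k\ge0}$ of nonnegative integers satisfying $\lambda_{k+e}\le\lambda_k$. We call such sequences *admissible*, and denote the representation by $E_\lambda$.

A *rotation* permutes the $\alpha^i$ cyclically. By Clifford theory, $E_\lambda|_{G'}$ is multiplicity free, and $G$ permutes its constituents transitively. Two such restrictions are isomorphic if their labels differ by a rotation, and have no common constituent otherwise.

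Fix a large integer $M$. The *symbols of spetsial weight* are the following arrays.

- For $G$ and type $(r,s)$, row $0$ has entries $\alpha^0_j+r(M-j)$ for $0\le j\le M$. Row $i>0$ has entries $\alpha^i_j+r(M-1-j)+s$ for $0\le j<M$. The symbol is *distinguished* if its entries weakly decrease as $i+ej$ increases.
- For $G'$ and type $(r,0)$, row $i$ has entries $\alpha^i_j+r(M-1-j)$ for $0\le j<M$. The symbol is taken up to rotation and is attached to every constituent of $E_\lambda|_{G'}$. It is *distinguished* if some rotation has the same monotonicity property.

### Statement

Let $\mathcal H(u,w)$ be the set of $G$-conjugates of the block-diagonal groups
$$\prod_{i=1}^{u}G(e,1,n_i)\times\prod_{i=u+1}^{u+w}G(e,e,n_i)\times\prod_{i=1}^{c}\mathfrak S_{m_i},$$
where $c\ge0$, $n_i\ge0$, $m_i\ge1$ and $\sum n_i+\sum m_i=n$.

**Theorem 1** (Achar–Aubert [AA, Théorème 8.9]). *The pseudoparabolic subgroups of $W$ are those in the table below. An irreducible representation of $W$ is a Springer representation if and only if its symbol of the indicated type is distinguished.*

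| $W$ | $L$ | pseudoparabolic subgroups | type |
|---|---|---|---|
| $G(e,1,n)$ | $L_1$ | $\mathcal H(p,0)$ | $(p,0)$ |
| $G(e,1,n)$ | $L_2$ | $\mathcal H(1,p-1)$ | $(p,p-1)$ |
| $G(e,e,n)$ | $L_2$ | $\mathcal H(0,p)$ | $(p,0)$ |

Taking $p=1$ gives the two rows of the table in [AA] where $e$ is not a prime power.

Three points about the definitions need to be made explicit.

1. Conjugacy means $G$-conjugacy, also when $W=G'$.
2. In [AA] the ambient group is introduced through the reflections preserving $L$, and is then taken to be $G$. We define it to be $G$. This has to be a convention, since for odd $e$ the sign changes also preserve $L_1$.
3. We shall see that $R_x$ is conjugate to a product of groups $G(d,q,m)$. The group $H_x$ actually used in [AA, Lemme 8.8] is obtained by replacing each factor as follows:
$$G(d,q,m)\longmapsto\begin{cases}G(e,1,m)&\text{if } d=e,\ q=1,\\ G(e,e,m)&\text{if } d=e,\ q>1,\\ \mathfrak S_m&\text{if } d<e.\end{cases}\tag{1}$$
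We prove that the definition of $H_x$ gives (1), except when $L=L_2$ and $e=p^a$ with $a\ge2$. In that family the table is false for the definition as printed, and Theorem 1 is to be understood with (1), as in [AA]. Theorem 6 gives the answer for the printed definition, so both readings are settled.

### Previous work and what is new

The only earlier proof of Theorem 1 that I know is [AA, §§3–8]. It uses fake-degree computations and two auxiliary statistics on symbols, compared across two weights. It computes truncated induction separately from products, from $G(e,e,n)$, and from $G(e,1,n)$ to $G(ef,1,n)$. It then splits symbols recursively, using piecewise-defined functions. For $e=2$, Lusztig [L] treats the classical Weyl groups type by type and proves finer results about unipotent classes.

The proof below makes two simplifications.

- One invariant, the *profile*, replaces all the computations of truncated inductions. No fake-degree formulas or statistics on symbols are needed.
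- One closed formula splits a distinguished symbol into all its special summands at once.

Interleaving the rows and adding symbols are ideas found in [AA] and [L]. The polynomials in Lemma 2 are the usual Specht polynomials for wreath products [ATY], special cases of which appear in [AA]. The stabilizer computation in §4 follows the outline of [AA].

### The external input

For $u,w\ge0$, let $D(u,w)$ be the set of admissible $\lambda$ such that
$$k\longmapsto u\lceil k/e\rceil+w\lfloor k/e\rfloor-\lambda_k\quad\text{is weakly increasing.}$$
In particular, $D(0,0)$ is the set of partitions.

In a symbol for $G$, the entry with $i+ej=k$ is $rM+\lambda_k-(r-s)\lceil k/e\rceil-s\lfloor k/e\rfloor$. For $G'$ it is $r(M-1)+\lambda_k-r\lfloor k/e\rfloor$. So "distinguished" means
$$\lambda\in D(r-s,s)\ \text{ for }G,\qquad\text{some rotation of }\lambda\text{ lies in }D(0,r)\ \text{ for }G'.\tag{2}$$

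Beyond textbook facts we use only Malle's description of the special representations [M], which is also an input in [AA]. It says that they correspond to the distinguished symbols of type $(1,0)$. In our notation:

> **(M)** The groups $\mathfrak S_m$, $G(e,1,m)$ and $G(e,e,m)$ are spetsial. Every irreducible representation of $\mathfrak S_m$ is special. The special representations of $G(e,1,m)$ are the $E_\lambda$ with $\lambda\in D(1,0)$. Those of $G(e,e,m)$ are the constituents of the restrictions of the $E_\lambda$ with $\lambda\in D(0,1)$.

The special representations of a direct product of these groups are the outer tensor products of special representations.

## 2. Profiles

Let $P=\mathbb C[X_1,\dots,X_n]$ be the symmetric algebra of $\mathbb C^n$. For an irreducible representation $E$ of $H\le G$, let $b(E)$ be the lowest degree in which $E$ occurs in $P$. Let $P(E)$ be its isotypic component in that degree. Call $E$ *univalent* if $P(E)\cong E$.

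We recall the construction of Macdonald, Lusztig and Spaltenstein [C, §11.2]. Let $E$ be univalent and $H\le H'\le G$. Decompose the part of $P$ of degree $b(E)$ into irreducible $H'$-modules. Exactly one summand contains $E$, so that summand is generated by $P(E)$. It is the *truncated induction* $j_H^{H'}E$. Every copy of it contains $E$, so there is no other copy in degree at most $b(E)$. Thus $j_H^{H'}E$ is univalent, and
$$P(j_H^{H'}E)=\mathbb C[H']\cdot P(E).$$

The *profile* of a monomial $X_1^{a_1}\cdots X_n^{a_n}$ is the sequence
$$\lambda_k=\#\{i:a_i=k\}\qquad(k\ge0).$$
Let $P_\lambda$ be the span of the monomials of profile $\lambda$. Then $P=\bigoplus P_\lambda$, and each $P_\lambda$ is $G$-stable because $G$ consists of monomial matrices.

Say that $E$ *has profile* $\lambda$ if $E$ is univalent and $P(E)\subseteq P_\lambda$. In that case $b(E)=\sum k\lambda_k$. Two properties are immediate.

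- **(P1)** Truncated induction and $G$-conjugation preserve profiles, since $P_\lambda$ is $G$-stable.
- **(P2)** For groups acting on disjoint sets of variables, profiles add under outer tensor product, since $P(E_1\boxtimes E_2)=P(E_1)\otimes P(E_2)$.

**Lemma 2.** *(a) $E_\lambda$ has profile $\lambda$. This also holds for $e=1$, that is, for the Specht modules of $\mathfrak S_n$.*

*(b) If $\lambda\in D(0,1)$, then every constituent of $E_\lambda|_{G'}$ has profile $\lambda$.*

Here $n$ is arbitrary.

*Proof.* (a) Number the boxes of the Young diagrams $\alpha^0,\dots,\alpha^{e-1}$ by $1,\dots,n$, and let box $a$ lie in $\alpha^{i(a)}$. Put
$$\Delta=\prod_a X_a^{i(a)}\prod_{a<a'}(X_a^e-X_{a'}^e),$$
where the second product runs over pairs of boxes in the same column of the same diagram. By Specht's construction in the variables $X_a^e$, the translates of $\Delta$ under $\prod_iG(e,1,|\alpha^i|)$ span $\boxtimes_i(S^{\alpha^i}\otimes\gamma^i)$. So $\mathbb C[G]\Delta$ is a nonzero quotient of the induced module $E_\lambda$, hence a copy of it.

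Any copy of $E_\lambda$ in $P$ therefore contains some $f\ne0$ that transforms like $\Delta$ under diagonal matrices and under transpositions within columns. The first condition gives $f=g(X_1^e,\dots,X_n^e)\prod_aX_a^{i(a)}$. The second makes $g$ alternating in each column. Hence $\Delta$ divides $f$. It follows that $E_\lambda$ is univalent and $P(E_\lambda)=\mathbb C[G]\Delta$.

Expand $\Delta$ as a product of Vandermonde determinants. In every monomial, a column of length $h$ in $\alpha^i$ contributes the exponents $i,i+e,\dots,i+(h-1)e$. So the exponent $i+ej$ occurs once for each column of $\alpha^i$ of length greater than $j$. There are $\alpha^i_j=\lambda_{i+ej}$ such columns.

(b) Let $F$ be a constituent. It occurs once in $E_{\lambda'}$ if $\lambda'$ is a rotation of $\lambda$, and in no other irreducible representation of $G$. A rotation permutes the entries within each segment $(\lambda_{ej},\dots,\lambda_{ej+e-1})$. These segments are weakly decreasing, because $\lambda\in D(0,1)$. By the rearrangement inequality, every rotation $\lambda'\neq\lambda$ has $\sum k\lambda'_k>\sum k\lambda_k$. So by (a), $F$ has exactly one copy of lowest degree in $P$, and that copy lies in $P(E_\lambda)$. ∎

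## 3. Splitting a distinguished symbol

**Lemma 3.** *For $u+w\ge1$,*
$$D(u,w)=\underbrace{D(1,0)+\dots+D(1,0)}_{u}+\underbrace{D(0,1)+\dots+D(0,1)}_{w}.$$
*Moreover, $D(u,w)+D(0,0)=D(u,w)$.*

*Proof.* Adding the defining inequalities gives $D(u,w)+D(u',w')\subseteq D(u+u',w+w')$. It remains to split a given $\lambda\in D(u,w)$.

Put $r=u+w$ and $\phi_k=u\lceil k/e\rceil+w\lfloor k/e\rfloor$. For $0\le h<r$, let $f_h(z)=\lfloor (z+h)/r\rfloor$ and
$$\lambda^{(h)}_k=f_h(\phi_k)-f_h(\phi_k-\lambda_k).$$
These sequences are nonnegative and finitely supported. Hermite's identity, $\sum_hf_h(z)=z$ for $z\in\mathbb Z$, gives $\sum_h\lambda^{(h)}=\lambda$. Each $\lambda^{(h)}$ is admissible, because $\phi_{k+e}=\phi_k+r$ implies
$$\lambda^{(h)}_{k+e}=f_h(\phi_k)-f_h(\phi_k-\lambda_{k+e})\le\lambda^{(h)}_k .$$
The sequence $f_h(\phi_k)-\lambda^{(h)}_k=f_h(\phi_k-\lambda_k)$ is weakly increasing in $k$. Finally, $f_h(\phi_k)$ equals $\lfloor k/e\rfloor$ if $h<w$ and $\lceil k/e\rceil$ if $h\ge w$. So $w$ of the summands lie in $D(0,1)$, and the other $u$ lie in $D(1,0)$. ∎

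**Proposition 4.** *Let $u+w\ge1$, with $u=0$ if $W=G'$. The representations $j_H^WE$, for $H\in\mathcal H(u,w)$ and $E$ special, are defined. They are exactly the constituents of the $E_\lambda|_W$ with $\lambda\in D(u,w)$.*

*Proof.* By (M) and Lemma 2, every special representation of $\mathfrak S_m$, $G(e,1,m)$ or $G(e,e,m)$ has a profile. The profiles that occur are exactly the sequences of sum $m$ in $D(0,0)$, $D(1,0)$ and $D(0,1)$, respectively.

By (P1), (P2) and Lemma 3, every special representation of a group in $\mathcal H(u,w)$ has a profile, and the profiles that occur are exactly the sequences of sum $n$ in $D(u,w)$.

Let $E$ have profile $\lambda$. By (P1) and Lemma 2(a), $j_H^GE=E_\lambda$. By construction this module contains $j_H^WE$. Conjugating the pair $(H,E)$ by $G$ yields all the other constituents of $E_\lambda|_W$. ∎

## 4. Stabilizers, and the proof of Theorem 1

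Let $x=v+L$ and $y_i=v_i+O\in K/O$. After acting by $G$, we may assume that any two of the $y_i$ are equal or lie in different $\mu_e$-orbits. Group the indices into *blocks* according to the value of $y_i$.

Consider a block of size $m$ containing $i$, and let $\mu_d$ be the stabilizer of $y_i$ in $\mu_e$. Define
$$\psi:\mu_d\to O/\pi O,\qquad \psi(\eta)=(1-\eta)v_i \bmod \pi .$$
Every $\eta\in\mu_e$ is congruent to $1$ modulo $\pi$. Hence $\psi$ depends only on $y_i$, and the identity $1-\eta\eta'=(1-\eta)+\eta(1-\eta')$ shows that $\psi$ is a homomorphism. Put $q=1$ if $L=L_1$, and $q=|\operatorname{im}\psi|\in\{1,p\}$ if $L=L_2$.

**Lemma 5.** *$R_x$ is the product over the blocks of the groups $G(d,q,m)$. Up to $G$-conjugacy, the definition of $H_x$ keeps the factors with $d/q\in\{1,e\}$ and replaces the others by $\mathfrak S_m$.*

*Proof.* The reflections of $G$ are of two kinds. The first kind exchanges $\varepsilon_j$ and $\eta\varepsilon_i$, where $i\neq j$. For such a reflection $\sigma$,
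$$v-\sigma v=(v_i-\eta v_j)(\varepsilon_i-\eta^{-1}\varepsilon_j).$$
For either lattice, this lies in $L$ if and only if $y_i=\eta y_j$. That means that $i$ and $j$ lie in the same block and $\eta\in\mu_d$.

The second kind multiplies $\varepsilon_i$ by $\eta$. It fixes $x$ if and only if $(1-\eta)v_i\varepsilon_i\in L$. This says $\eta\in\mu_d$ for $L_1$ and $\eta\in\ker\psi$ for $L_2$, so in both cases $\eta\in\mu_{d/q}$. On each block these reflections generate $G(d,q,m)$.

Reflections of the first kind have order $2$, so fullness concerns only the second kind. Hence $G(d,q,m)$ is full exactly when $d/q\in\{1,e\}$. Its parabolic subgroups, being stabilizers of vectors, are the $G(d,1,m)$-conjugates of the groups $G(d,q,m_0)\times\prod\mathfrak S_{m_i}$. If $1<d/q<e$, such a subgroup is full exactly when $m_0=0$, and the maximal full ones are the conjugates of $\mathfrak S_m$. The resulting product is already spetsial by (M). ∎

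If $L=L_1$, then $q=1$. If $e$ is prime, then $(d,q)$ is $(1,1)$, $(e,1)$ or $(e,e)$. In both cases Lemma 5 gives rule (1), as claimed in §1.

*Proof of Theorem 1.* A block has $d=e$ exactly when its value lies in $\pi^{-1}O/O$, which has $p$ elements. For such a block $\psi(\zeta)=\pi v_i \bmod\pi$, so $q>1$ exactly when $L=L_2$ and $y_i\ne0$. By (1), all other blocks contribute symmetric groups. Hence $H_x\in\mathcal H(p,0)$ for $L_1$, and $H_x\in\mathcal H(1,p-1)$ for $L_2$.

Every member of these families occurs. Indeed, the block sizes can be chosen freely. There are also infinitely many $\mu_e$-orbits in $K/O$ outside $\pi^{-1}O/O$, so any number of symmetric factors is possible.

Intersecting a member of $\mathcal H(1,p-1)$ with $G'$ replaces its factor $G(e,1,n_1)$ by $G(e,e,n_1)$, since the other factors already lie in $G'$. This gives $\mathcal H(0,p)$ and proves the list of pseudoparabolic subgroups. Proposition 4 and (2) now give the last column of the table. ∎

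## 5. Complements

Nothing in this section is needed for Theorem 1.

### The printed definition in the exceptional family

Write $D_p$ for the sets $D$ defined with $p$ in place of $e$.

**Theorem 6.** *Let $L=L_2$ and $e=p^a$ with $a\ge2$. Use the printed definition of $H_x$ instead of (1), and put $N=(p-1)p^{e/p}/e$. The pseudoparabolic subgroups are the $G$-conjugates of the groups*
$$\bigl(W\cap G(e,1,n_0)\bigr)\times\prod_{i=1}^{N}G(p,p,n_i)\times\prod_i\mathfrak S_{m_i},\qquad \sum n_i+\sum m_i=n.$$
*The Springer representations are the constituents of the $E_\lambda|_W$ with $\lambda\in D(1,0)+D_p(0,N)$ if $W=G$, and with $\lambda\in D(0,1)+D_p(0,N)$ if $W=G'$.*

*Proof.* By Lemma 5, a block contributes $G(e,1,m)$ if $y_i=0$, contributes $G(p,p,m)$ if $d=q=p$, and otherwise contributes $\mathfrak S_m$.

Let $\omega\in\mu_e$ have order $p$. Every nontrivial subgroup of $\mu_e$ contains $\omega$. So $d=q=p$ holds exactly when $\omega\in\mu_d\setminus\ker\psi$, that is, when $(1-\omega)v_i\in O\setminus\pi O$. Since $(1-\omega)O=\pi^{e/p}O$, there are $p^{e/p}-p^{e/p-1}$ such classes $y_i$. They form $N$ orbits of size $e/p$.

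The list of subgroups follows as in §4. The proof of Proposition 4 then gives the representations, using Lemmas 2 and 3 with $p$ in place of $e$ for the factors $G(p,p,n_i)$. ∎

For example, $e=4$ and $v=(\frac12,\dots,\frac12)$ give $G(2,2,n)$, which is absent from the table in Theorem 1.

### Dihedral groups

For completeness we also prove the companion result [AA, Théorème 8.13], using the same test points as [AA].

Let $e\ge3$. The group $G(e,e,2)$ acts on $K$, with root lattice $O$. Its reflections are $\sigma_\eta(v)=-\eta\bar v$ for $\eta\in\mu_e$, and its rotations are the multiplications by elements of $\mu_e$. Here the pseudoparabolic subgroups are the groups $R_x$ generated by the $\sigma_\eta$ that fix some $x\in K/O$.

Put $H(d,\eta)=\langle\sigma_{\eta\theta}:\theta\in\mu_d\rangle$. Up to conjugacy, the nontrivial reflection subgroups are the $H(d,1)$ with $d\mid e$ and the $H(d,\zeta)$ with $e/d$ even. Let $\chi_d$ be the representation generated by $X_1^d-X_2^d$.

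**Theorem 7** (Achar–Aubert). *Among these subgroups, the pseudoparabolic ones are those where $d$ is $1$, $e$ or a prime power, with the exception of $H(e/2,\zeta)$. The Springer representations are the trivial one and the $\chi_d$ for these divisors $d$ of $e$.*

*Proof.* The point $x=0$ gives $d=e$. For $d=1$, take a point on the mirror of $\sigma_\eta$ that avoids the finitely many points of $K/O$ fixed by a nontrivial rotation.

Let $1<d<e$ and $\omega=\zeta^{e/d}$. The points fixed by $\omega$ are the classes $x$ of $z/(1-\omega)$ with $z\in O$. The reflection $\sigma_\eta$ fixes such a point exactly when $z\equiv\eta\bar z\pmod{1-\omega}$. If $d$ is not a prime power, then $1-\omega$ is a unit and $x=0$. If $d=e/2$, then $\bar\zeta\equiv\zeta$, so $\sigma_1$ fixes $x$ and $R_x\ne H(e/2,\zeta)$.

In the remaining cases $d$ is a power of a prime $\ell$. Take $z=1$ if $\eta=1$, and $z=1+\zeta$ if $\eta=\zeta$. Then $H(d,\eta)\le R_x$, and it suffices to show that no $\theta\in\mu_e\setminus\mu_d$ fixes $x$.

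Let $\nu$ be a valuation above $\ell$ with $\nu(\ell)=1$, and let $\varphi$ be Euler's function. For a root of unity $\theta$ of order $k>1$, the value $\nu(1-\theta)$ is $1/\varphi(k)$ if $k$ is a power of $\ell$, and $0$ otherwise. So $\nu(1-\theta)\le 1/(2\varphi(d))$ for $\theta\notin\mu_d$. If $\nu(z)\ne0$, then $\eta=\zeta$ and $e/2$ is a power of $\ell$ larger than $d$, so $\nu(z)=1/\varphi(e)\le1/(3\varphi(d))$. In all cases $\nu((1-\theta)z)<1/\varphi(d)=\nu(1-\omega)$, as required.

The special representations of $H(d,\eta)$ are the trivial one, those with $b=1$, and the sign representation, spanned by $\eta^dX_1^d-X_2^d$. For the pseudoparabolic subgroups, these generate the trivial representation, $\chi_1$ and $\chi_d$, respectively. ∎

For $e=2$ every reflection subgroup is parabolic and every irreducible representation is special, so there is nothing to prove.
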